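\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\newtheorem*{thmA}{Theorem 1}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Cant}{2^{\omega}}
\newcommand{\Str}{2^{<\omega}}
\newcommand{\Cyl}[1]{\llbracket #1 \rrbracket}
\newcommand{\Rest}[1]{{\upharpoonright}#1}
\newcommand{\Meas}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ZFC}{\mathsf{ZFC}}
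\newcommand{\leT}{\leq_{\mathrm{T}}}
\DeclareMathOperator{\NCR}{NCR}
\DeclareMathOperator{\KA}{KA}
\DeclareMathOperator{\dom}{dom}

\title{Neutral Measures for Higher Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how much entropy an infinite binary sequence (a real) can have with respect to a probability measure for which it is $n$-random. We prove that for every $n$ and every $\varepsilon>0$ there is a single measure $m$ such that \emph{every} real $X$ is $n$-random for a measure that agrees with $m$, up to a factor $1+\varepsilon$, on all initial segments of $X$. The same holds for every Borel notion of randomness. This carries Levin's neutral measure from Martin-L\"of randomness to all levels of the Borel hierarchy. It yields a Frostman lemma for arbitrary sets and arbitrary Hausdorff measures. The case of counting measure is the theorem of Reimann and Slaman that all but countably many reals are $n$-random for a continuous measure. In the last part we show that the entropy bound is optimal. On a cone of Turing degrees, the entropy that a real attains at all finite levels of randomness is exactly its Kolmogorov complexity relative to the reals in the minimal models of set theory with finitely many power sets.
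\end{abstract}

\maketitle

%===========================================================
\section{Introduction}\label{sec:intro}

The subject of this paper is the amount of randomness that an infinite binary sequence (a real) can carry. If a real $X$ is random for a probability measure $\mu$, then $-\log\mu\Cyl{X\Rest{k}}$ counts the bits among the first $k$ that $\mu$ attributes to chance. We call the sequence of numbers $\mu\Cyl{X\Rest{k}}$ the \emph{profile} of $\mu$ along $X$. Every real is random for its own point mass, whose profile is constant. Given $X$ and a level of randomness, how fast can the profile decay if we are free to choose the measure?

For Martin-L\"of randomness, compactness gives strong answers. Levin~\cite{levin} used a fixed point argument to find a \emph{neutral measure}, one for which all reals are random (see also~\cite{gacs,day-miller}). Reimann~\cite{reimann} showed that a real which is effectively random in the sense of a Hausdorff measure is Martin-L\"of random for a probability measure obeying the corresponding Frostman bound.

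These arguments break down once the tests may consult the jump of the measure. Indeed, no measure makes all reals $2$-random. What is known at the higher levels is qualitative. Let $\NCR_n$ be the set of reals that are not $n$-random for any continuous measure. Reimann and Slaman~\cite{RS} proved that each $\NCR_n$ is countable, and that no fixed finite number of iterates of the power set suffices to prove this for all $n$. Their measures come from a Posner--Robinson theorem and a chain of Turing reductions, and the construction gives no rate of decay. Later work, such as~\cite{li-reimann}, concerns the Turing degrees that meet $\NCR_1$.

\medskip
Our first main result is that neutral measures do exist at every level, provided that neutrality is asked for along each real separately. It does not depend on the form of the tests. Let $\Meas$ be the space of Borel probability measures on $\Cant$. A \emph{notion of randomness} is a set $\cR\subseteq\Meas\times\Cant$ whose section $\cR_\mu$ has $\mu$-measure $1$ for every $\mu$. The members of $\cR_\mu$ are called \emph{typical} for $\mu$.

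\begin{mthm}\label{thm:neutral}
Let $\cR$ be a Borel notion of randomness, and let $\varepsilon>0$. There are a measure $m$ and a continuous map $X\mapsto\mu_X$ from $\Cant$ to $\Meas$ such that every real $X$ is typical for $\mu_X$ and
\[
 m\Cyl{X\Rest{k}}\;\leq\;\mu_X\Cyl{X\Rest{k}}\;\leq\;(1+\varepsilon)\,m\Cyl{X\Rest{k}}\qquad\text{for all }k.
\]
In particular, for each $n$ this holds with ``$n$-random'' in place of ``typical''.
\end{mthm}

There are no exceptional reals. If $B$ computes $m$, then every real $X$ is $n$-random for a measure $\mu$ with
\[
 -\log\mu\Cyl{X\Rest{k}}\;\geq\;\KA^B(X\Rest{k})-O(1),
\]
where $\KA^B$ is a priori Kolmogorov complexity relative to $B$. Thus whatever one fixed oracle fails to compress is $n$-random noise for a suitable measure. The theorem is false for $\varepsilon=0$. The proof is a single application of Borel determinacy and uses no forcing.

\medskip
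Our second main result draws the geometric consequence. Let $h\colon\omega\to(0,\infty)$, and let $\cH^h$ be the Hausdorff measure in which a cylinder of length $k$ has weight $h(k)$. Call $\mu$ \emph{$h$-bounded} if $\max_{|\sigma|=k}\mu\Cyl{\sigma}=O(h(k))$, and \emph{$h$-vanishing} if this maximum is $o(h(k))$.

\begin{mthm}\label{thm:frostman}
Let $\cR$ be a Borel notion of randomness, and let $h\colon\omega\to(0,\infty)$.
\begin{enumerate}[(1)]
\item Outside a set of $\cH^h$-measure zero, every real is typical for an $h$-bounded measure.
\item Outside a set of $\sigma$-finite $\cH^h$-measure, every real is typical for an $h$-vanishing measure.
\end{enumerate}
\end{mthm}

For $h\equiv1$, the measure $\cH^h$ is counting measure and the $h$-vanishing measures are the continuous ones, so (2) contains the countability theorem of~\cite{RS}. Part (1) is a counterpart of Reimann's theorem at all Borel levels. Frostman's lemma for analytic sets does not give these statements. The exceptional sets are defined by a universal quantifier over measures and so are coanalytic, and Frostman's lemma can fail for coanalytic sets~\cite{slaman}.

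\medskip
The third main result identifies the oracles that are needed and shows that the resulting bound is the true one. As in~\cite{RS}, let $\ZFC^-_N$ be $\ZFC$ with the power set axiom weakened to the existence of $N$ iterates of the power set of $\omega$, and let $L_{\beta_N}$ be the least level of the constructible hierarchy that satisfies it. Put
\[
 \cL=\Cant\cap\bigcup_{N}L_{\beta_N}.
\]
This is a countable Turing ideal, closed under the jump.

\begin{mthm}\label{thm:exact}
For any real $X$ and any $w\colon\omega\to(0,\infty)$, the following are equivalent.
\begin{enumerate}[(i)]
\item For every $B\in\cL$, $\KA^B(X\Rest{k})\geq-\log w(k)-O(1)$.
\item For every $n$ and every $B\in\cL$, $X$ is $n$-random relative to $B$ for some measure $\mu$ with $\mu\Cyl{X\Rest{k}}=O(w(k))$.
\end{enumerate}
If $X$ computes every member of $\cL$, they are also equivalent to:
\begin{enumerate}[(i),start=3]
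\item For every $n$, $X$ is $n$-random for some measure $\mu$ with $\mu\Cyl{X\Rest{k}}=O(w(k))$.
\end{enumerate}
\end{mthm}

The function $w$ is arbitrary and may depend on $X$. We also show that $\cL$ is the least countable Turing ideal for which (i) always implies (iii). Moreover, for each $N$ and all large $n$, the theory $\ZFC^-_N$ cannot even prove that $\NCR_n$ has Hausdorff dimension less than $1$. These lower bounds rest on the analysis of master codes in~\cite{RS}.

We do not obtain a description of the individual members of $\NCR_n$, nor an exact form of (iii) for all reals. Off the cone, (iii) can hold while (i) fails, as it does for an arithmetically random member of $\cL$ and $w(k)=2^{-k}$.

\medskip
Several ideas in the proof of Theorem~\ref{thm:neutral} have earlier sources. The game is a forecasting game. Sandroni~\cite{sandroni} and Shmaya~\cite{shmaya} showed that an ignorant forecaster who randomizes can pass tests that a correct forecaster passes, and Shmaya's proof uses the determinacy of Blackwell games. Their tests see only the forecasts made along the realized sequence. Here the test sees a whole measure and the forecaster is deterministic, at the price of the factor $1+\varepsilon$. Mixing two adjacent forecasts is a device from the theory of calibration~\cite{foster}, and deterministic forecasters for continuous tests appear in~\cite{kakade-foster,vts}. Letting a player write out a code for the opposing strategy goes back to Martin's cone theorem~\cite{martin68}. Reading a countable set or a measure off a winning strategy is familiar from~\cite{davis,martin98}.

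\medskip
Section~\ref{sec:prelim} reviews randomness for arbitrary measures and proves two lemmas on random reals. Section~\ref{sec:neutral} contains the proof of Theorem~\ref{thm:neutral}, and Section~\ref{sec:hausdorff} derives Theorem~\ref{thm:frostman}. Section~\ref{sec:meta} proves Theorem~\ref{thm:exact} and the metamathematical results. We assume basic computability theory and descriptive set theory, as found in~\cite{DH,kechris}.

%===========================================================
\section{Randomness for Arbitrary Measures}\label{sec:prelim}

For $\sigma\in\Str$, $\Cyl{\sigma}$ is the set of reals extending $\sigma$, and for $U\subseteq\Str$, $\Cyl{U}$ is the union of the cylinders $\Cyl{\sigma}$ with $\sigma\in U$. Unless we say otherwise, a measure is a member of $\Meas$, which carries the weak-$*$ topology. A measure is \emph{continuous} if it has no atoms. Logarithms are binary. Constants in $O(\cdot)$ may depend on everything except $k$.

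\subsection{Representations and tests}

We use the continuous surjection $\rho\colon\Cant\to\Meas$ of~\cite[Section~2]{day-miller} and~\cite[Section~2.3]{RS}. If $\rho(R)=\mu$, then $R$ is a \emph{representation} of $\mu$. A representation computes the numbers $\mu\Cyl{\sigma}$ to any precision. Conversely, any real that computes these numbers to any precision computes a representation, and we then say that it \emph{computes $\mu$}. Both translations are uniform.

\begin{defn}
Let $R$ represent $\mu$, let $B$ be a real, and let $n\geq1$. An \emph{$(R,B,n)$-test} is a sequence of sets $W_j\subseteq\Str$, uniformly r.e.\ in $(R\oplus B)^{(n-1)}$, with $\sum_{\sigma\in W_j}\mu\Cyl{\sigma}\leq2^{-j}$. It \emph{covers} the reals in $\bigcap_j\Cyl{W_j}$. A real is \emph{$(R,B,n)$-random} if no such test covers it. It is \emph{$n$-random for $\mu$ relative to $B$} if it is $(R,B,n)$-random for some representation $R$ of $\mu$. We omit $B$ when it is empty.
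\end{defn}

We need two standard facts. For the first, see~\cite[Section~6.8]{DH}. Both are discussed for arbitrary measures in~\cite[Section~2.3]{RS}.

\begin{prop}[Kurtz, Kautz]\label{prop:KK}
Let $R$ represent $\mu$.
\begin{enumerate}[(1)]
\item The $\mu$-measure of a $\Sigma^0_n(R)$ or $\Pi^0_n(R)$ class is computable in $R^{(n)}$, uniformly in an index for the class.
\item An $(R,n)$-random real belongs to no $\mu$-null $\Sigma^0_n(R)$ class.
\end{enumerate}
\end{prop}

\begin{prop}[Levin]\label{prop:atoms}
If a real $A$ computes the values of a finite measure on cylinders to any precision, then $A$ computes each atom of that measure.
\end{prop}

The next lemma brings $n$-randomness under the Borel notions of Theorem~\ref{thm:neutral}.

\begin{lem}\label{lem:notion}
For every $n$ and $B$ there is a Borel notion of randomness $\cR$ such that every member of $\cR_\mu$ is $n$-random for $\mu$ relative to $B$, and the set $\{(R,X)\colon X\in\cR_{\rho(R)}\}$ is arithmetic in $B$.
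\end{lem}

\begin{proof}
The representations of $\rho(R)$ form a nonempty $\Pi^0_1(R)$ class, uniformly in $R$. Its lexicographically least member $R^*$ is therefore uniformly computable in $R'$, and it depends only on $\rho(R)$. Declare $X$ typical for $\rho(R)$ if $X$ is $(R^*,B,n)$-random. This condition is arithmetic in $R$, $X$ and $B$. It holds almost everywhere, since there are only countably many tests. As $\rho$ is a continuous surjection, both $\cR$ and its complement are analytic, so $\cR$ is Borel.
\end{proof}

\subsection{Two properties of random reals}

Along a random real, the true measure is at least as large as any competitor known to the tests, up to a constant.

\begin{lem}\label{lem:dominate}
Let $m$ and $\mu$ be measures. Then $m\Cyl{X\Rest{k}}=O(\mu\Cyl{X\Rest{k}})$ for $\mu$-almost every $X$. If $R$ represents $\mu$ and $(R\oplus B)^{(n-1)}$ computes $m$, this holds for every $(R,B,n)$-random $X$.
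\end{lem}

\begin{proof}
Let $U_j$ be the set of strings with $m\Cyl{\sigma}>2^j\mu\Cyl{\sigma}$. Summing over the minimal strings in $U_j$ gives $\mu\Cyl{U_j}\leq2^{-j}$. If $X\notin\Cyl{U_j}$, then $m\Cyl{X\Rest{k}}\leq2^j\mu\Cyl{X\Rest{k}}$ for all $k$. Under the additional hypothesis the sets $U_j$ are uniformly r.e.\ in $(R\oplus B)^{(n-1)}$. Replacing them by prefix-free r.e.\ sets that generate the same open sets yields an $(R,B,n)$-test.
\end{proof}

The second property is that a random real can compute a member of $\NCR_r$ only if the measure already defines that member. This is a variant of the transfer of randomness along Turing reductions in~\cite[Section~2.5]{RS}.

\begin{lem}\label{lem:sink}
For every $r\geq1$ there is an $n$ with the following property. Suppose that $R$ represents $\mu$, that $X$ is $(R,n)$-random, and that $\Phi$ is a Turing functional with $\Phi(X)=C\in\NCR_r$. Then $\mu(\Phi^{-1}\{C\})>0$ and $C\leT R''$.
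\end{lem}

\begin{proof}
We regard $\Phi$ as a map on its $\Pi^0_2$ domain. Let $\nu$ be the finite measure $\nu(E)=\mu(\Phi^{-1}E)$. Its values on cylinders are measures of $\Pi^0_2$ classes, so $R''$ computes them. By Proposition~\ref{prop:atoms}, it suffices to show that $C$ is an atom of $\nu$.

Suppose it is not. The set
\[
 A=\{Y\colon\exists i\,\forall l\ \nu\Cyl{Y\Rest{l}}\geq2^{-i}\}
\]
of atoms of $\nu$ is $\Sigma^0_2(R'')$. Put $P=\dom(\Phi)\setminus\Phi^{-1}A$. There is a number $d$, independent of $\Phi$ and $R$, such that the classes $P\cap\Phi^{-1}\Cyl{\sigma}$ are uniformly $\Sigma^0_d(R)$. Since $X\in P$, Proposition~\ref{prop:KK} gives $\mu(P)>0$, provided $n\geq d$. The measure
\[
 \nu_1(E)=\mu(P\cap\Phi^{-1}E)/\mu(P)
\]
is continuous, and it has a representation $R_1\leT R^{(d)}$.

Because $C\in\NCR_r$, some $(R_1,r)$-test covers $C$. The set $E$ of reals covered by this test is $\nu_1$-null and $\Pi^0_2(R^{(d+r-1)})$. Hence $P\cap\Phi^{-1}E$ is a $\mu$-null set containing $X$. It is $\Sigma^0_e(R)$ for some $e$ that depends only on $d$ and $r$. If $n\geq\max\{d,e\}$, this contradicts Proposition~\ref{prop:KK}.
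\end{proof}

%===========================================================
\section{The Neutrality Theorem}\label{sec:neutral}

This section proves our first main result.

\begin{thmA}
Let $\cR$ be a Borel notion of randomness, and let $\varepsilon>0$. There are a measure $m$ and a continuous map $X\mapsto\mu_X$ such that $X\in\cR_{\mu_X}$ and $m\Cyl{X\Rest{k}}\leq\mu_X\Cyl{X\Rest{k}}\leq(1+\varepsilon)\,m\Cyl{X\Rest{k}}$ for all $X$ and $k$.
\end{thmA}

In outline, one player, Nature, produces $X$ bit by bit. The other, Forecaster, states a probability before each bit, and over the course of the game he also writes out a code for a measure. He has to make $X$ typical for that measure and keep the measure close to his forecasts along $X$. Against a fixed strategy of Nature he can do so: he steers Nature's bits by very small changes in his forecasts, and makes them random with nearly the announced probabilities. By determinacy he then has a strategy that works against all reals. The forecasts of this strategy define $m$.

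\subsection{The moves of the game}

Choose an integer $c\geq2$ with $(1-2^{1-c})^{-1}\leq1+\varepsilon$, and put $M_k=2^{k+c}$. Since $\prod_k(1-1/M_k)\geq1-2^{1-c}$, we have
\begin{equation}\label{eq:product}
 \prod_k\frac{M_k}{M_k-1}\leq1+\varepsilon.
\end{equation}
The \emph{forecasts} available in round $k$ form the finite set
\[
 Q_k=\{j/M_k^2\colon j\in\omega,\ M_k\leq j\leq M_k^2-M_k\}.
\]
Its least element is $1/M_k$ and its greatest is $1-1/M_k$. For a forecast $q$, write $q[1]=q$ and $q[0]=1-q$.

In round $k=0,1,2,\dots$, Forecaster plays a bit $z_k$ and a forecast $q_k\in Q_k$. Nature sees this move and answers with a bit $x_k$.

A strategy for Nature assigns a bit to each nonempty finite sequence of moves of Forecaster. These sequences form an infinite computable set. Fix a computable enumeration of it without repetitions. Every real $Z$ then codes a strategy $\tau_Z$ for Nature, and every strategy has a code.

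\subsection{The measure determined by a strategy}

The next lemma concerns plays in which Nature follows $\tau_Z$ while Forecaster writes out $Z$ itself. It does not involve $\cR$.

\begin{lem}\label{lem:steer}
One can assign to each real $Z$ a measure $\mu_Z$, whose values on cylinders are rational and computable uniformly from $Z$, with the following property. If $\mu_Z\Cyl{X\Rest{k}}>0$ for all $k$, then there is a play consistent with $\tau_Z$ in which Forecaster's bits form $Z$, Nature's bits form $X$, and
\begin{equation}\label{eq:close}
 \prod_{i<k}q_i[x_i]\;\leq\;\mu_Z\Cyl{X\Rest{k}}\;\leq\;(1+\varepsilon)\prod_{i<k}q_i[x_i]\qquad\text{for all }k.
\end{equation}
\end{lem}

\begin{proof}
We define $\mu_Z\Cyl{\sigma}$ by recursion on $\sigma$. Whenever this number is positive, we also define a position $p(\sigma)$ of $|\sigma|$ rounds. It is consistent with $\tau_Z$, Forecaster's bits in it form $Z\Rest{|\sigma|}$, and Nature's bits form $\sigma$. The empty string gets measure $1$ and the empty position. Extensions of strings of measure $0$ get measure $0$.

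Suppose $\mu_Z\Cyl{\sigma}>0$. Let $k=|\sigma|$ and $M=M_k$. For $q\in Q_k$, let $a(q)$ be the answer of $\tau_Z$ when Forecaster continues $p(\sigma)$ with the move $(Z(k),q)$.

\smallskip
\emph{Case 1:} $a(1/M)=0$. Give all of $\mu_Z\Cyl{\sigma}$ to $\sigma0$, and obtain $p(\sigma0)$ by using the forecast $1/M$.

\emph{Case 2:} $a(1/M)=1$ and $a(1-1/M)=1$. Give all of $\mu_Z\Cyl{\sigma}$ to $\sigma1$, and obtain $p(\sigma1)$ by using the forecast $1-1/M$.

\emph{Case 3:} $a(1/M)=1$ and $a(1-1/M)=0$. There are adjacent forecasts $q$ and $q'=q+M^{-2}$ with $a(q)=1$ and $a(q')=0$. Take the least such pair and put
\[
 \mu_Z\Cyl{\sigma1}=q\,\mu_Z\Cyl{\sigma},\qquad\mu_Z\Cyl{\sigma0}=(1-q)\,\mu_Z\Cyl{\sigma}.
\]
Obtain $p(\sigma1)$ by using the forecast $q$, and $p(\sigma0)$ by using $q'$.

\smallskip
This defines a measure, computably in $Z$. We claim that if $\mu_Z\Cyl{\sigma x}>0$ and $u$ is the last forecast in $p(\sigma x)$, then
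\begin{equation}\label{eq:step}
 u[x]\;\leq\;\frac{\mu_Z\Cyl{\sigma x}}{\mu_Z\Cyl{\sigma}}\;\leq\;\frac{M}{M-1}\,u[x].
\end{equation}
In Cases 1 and 2, the middle term is $1$ and $u[x]=1-1/M$. In Case 3 with $x=1$, the middle term equals $u[x]$. In Case 3 with $x=0$, it equals $u[x]+M^{-2}$. As $u[x]\geq1/M$, this is at most $(1+1/M)\,u[x]$, and $1+1/M\leq M/(M-1)$. This proves the claim.

If all initial segments of $X$ have positive measure, the positions $p(X\Rest{k})$ extend one another and form a play. Multiplying the inequalities~\eqref{eq:step} and using~\eqref{eq:product} gives~\eqref{eq:close}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:neutral}}\label{sub:proof}

Let $\mathcal{G}(\cR)$ be the game with the moves above and the following winning condition. Given a play, put $Z=(z_k)_k$ and $X=(x_k)_k$. Forecaster wins if
\begin{enumerate}[(a)]
\item $X\in\cR_{\mu_Z}$, and
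\item the inequalities~\eqref{eq:close} hold.
\end{enumerate}
The map $Z\mapsto\mu_Z$ is continuous. Hence (a) is a Borel condition and (b) is a closed condition on the play.

\begin{lem}\label{lem:nature}
Nature has no winning strategy in $\mathcal{G}(\cR)$.
\end{lem}

\begin{proof}
Let $\tau_Z$ be any strategy for Nature. Almost every real with respect to $\mu_Z$ belongs to $\cR_{\mu_Z}$ and has only initial segments of positive measure. Choose such a real $X$. The play given by Lemma~\ref{lem:steer} is consistent with $\tau_Z$ and satisfies (a) and (b).
\end{proof}

By Borel determinacy~\cite{martin75}, Forecaster has a winning strategy $S$. For a string $\sigma$, let $(z_\sigma,q_\sigma)$ be the move that $S$ makes after Nature has played the bits of $\sigma$. Define
\[
 m\Cyl{\sigma}=\prod_{i<|\sigma|}q_{\sigma\Rest{i}}[\sigma(i)].
\]
Since $q[0]+q[1]=1$ for every forecast, $m$ is a measure. It is computable from $S$.

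For a real $X$, let $Z(X)=(z_{X\Rest{k}})_k$ and $\mu_X=\mu_{Z(X)}$. The map $X\mapsto\mu_X$ is continuous. Consider the play in which Forecaster follows $S$ and Nature plays $X$. Forecaster wins it. Condition (a) says that $X$ is typical for $\mu_X$, and condition (b) says that
\[
 m\Cyl{X\Rest{k}}\leq\mu_X\Cyl{X\Rest{k}}\leq(1+\varepsilon)\,m\Cyl{X\Rest{k}}\qquad\text{for all }k.
\]
The statement about $n$-randomness follows from Lemma~\ref{lem:notion}. This completes the proof of Theorem~\ref{thm:neutral}. \qed

\subsection{The hypotheses of the theorem}

The factor $1+\varepsilon$ cannot be removed.

\begin{prop}
For every measure $m$ there is a real $X$ that is not $2$-random for any $\mu$ satisfying $\mu\Cyl{X\Rest{k}}=m\Cyl{X\Rest{k}}$ for all $k$.
\end{prop}

\begin{proof}
Define $X$ recursively: $X(k)=0$ if $m\Cyl{(X\Rest{k})0}\leq m\Cyl{X\Rest{k}}/2$, and $X(k)=1$ otherwise. Then $m\Cyl{X\Rest{k}}\leq2^{-k}$. If $\mu$ agrees with $m$ along $X$, then by additivity it also agrees with $m$ on the strings $(X\Rest{k})0$. So the same recursion produces $X$ from $\mu$. The jump of any representation $R$ of $\mu$ can carry out this recursion. The sets $\{X\Rest{k}\}$ therefore form an $(R,2)$-test covering $X$.
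\end{proof}

\begin{remark}
We used that $\cR$ is Borel only to know that $\mathcal{G}(\cR)$ is determined. Under projective determinacy, Theorem~\ref{thm:neutral} thus holds for all projective notions. If $V=L$, it fails for an analytic notion. In that case there is an uncountable coanalytic set $E$ without a perfect subset. Call $X$ typical for $\mu$ if $X\notin E$ or $X$ is an atom of $\mu$. This is a notion of randomness, because $E$ is universally measurable and contains no uncountable compact set. A measure $m$ as in the theorem would have an atom at every point of $E$.
\end{remark}

%===========================================================
\section{Randomness and Hausdorff Measures}\label{sec:hausdorff}

In this section we prove Theorem~\ref{thm:frostman}. For $h\colon\omega\to(0,\infty)$ and $E\subseteq\Cant$, let
\[
 \cH^h(E)=\sup_l\ \inf\Bigl\{\sum_{\sigma\in U}h(|\sigma|)\colon E\subseteq\Cyl{U},\ |\sigma|\geq l\text{ for all }\sigma\in U\Bigr\}.
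\]
For $h(k)=2^{-sk}$ this is $s$-dimensional Hausdorff measure, which we denote by $\cH^s$.

Theorem~\ref{thm:neutral} bounds $\mu_X$ only along $X$. To obtain a bound on all cylinders, we condition $\mu_X$ on the set of points where the bound holds. We first strengthen the notion of randomness so that $X$ remains typical after this step.

\subsection{Conditioning}

Recall that if $E\subseteq\Meas\times\Cant$ is Borel, then so is the function $\mu\mapsto\mu(E_\mu)$; see~\cite[Theorem~17.25]{kechris}.

\begin{lem}\label{lem:condition}
Let $\cR$ be a Borel notion of randomness, and let $E^t\subseteq\Meas\times\Cant$ be Borel for $t\in\omega$. There is a Borel notion $\cR'$ such that whenever $X\in\cR'_\mu\cap E^t_\mu$, we have $\mu(E^t_\mu)>0$ and $X$ is $\cR$-typical for the conditional measure $\mu(\,\cdot\mid E^t_\mu)$.
\end{lem}

\begin{proof}
Let $\cR'$ consist of the pairs $(\mu,X)$ for which the stated implication holds for all $t$. The map $\mu\mapsto\mu(\,\cdot\mid E^t_\mu)$ is Borel on the Borel set where it is defined, so $\cR'$ is Borel. Fix $\mu$ and $t$. If $\mu(E^t_\mu)=0$, the implication fails only on this null set. Otherwise it fails only on a subset of $E^t_\mu$ that is null for the conditional measure, and hence for $\mu$. Thus $\mu(\cR'_\mu)=1$.
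\end{proof}

The exceptional sets will be estimated by the classical density bound of Rogers and Taylor~\cite{rogers-taylor}. For a measure $m$ and $a>0$, put
\[
 N_a(m)=\Bigl\{X\colon\limsup_k\frac{m\Cyl{X\Rest{k}}}{h(k)}>a\Bigr\}.
\]

\begin{lem}\label{lem:density}
$\cH^h(N_a(m))\leq1/a$.
\end{lem}

\begin{proof}
Fix $l$. Among the strings $\sigma$ with $|\sigma|\geq l$ and $m\Cyl{\sigma}>a\,h(|\sigma|)$, take the minimal ones. Their cylinders are disjoint and cover $N_a(m)$, and the sum of their weights is at most $1/a$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:frostman}}

For part (1), let
\[
 E^t_\mu=\{Y\colon\mu\Cyl{Y\Rest{k}}\leq t\,h(k)\text{ for all }k\}.
\]
Take $\cR'$ from Lemma~\ref{lem:condition}, and apply Theorem~\ref{thm:neutral} to $\cR'$ with $\varepsilon=1$ to obtain $m$ and the measures $\mu_X$. By Lemma~\ref{lem:density}, the set $\bigcap_{a>0}N_a(m)$ has $\cH^h$-measure zero.

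Let $X$ lie outside this set, and write $\mu=\mu_X$. Then $m\Cyl{X\Rest{k}}=O(h(k))$, so $X\in E^t_\mu$ for some $t$. Hence $X$ is $\cR$-typical for $\nu=\mu(\,\cdot\mid E^t_\mu)$. A cylinder that misses $E^t_\mu$ is $\nu$-null. A cylinder $\Cyl{\sigma}$ that meets it satisfies
\[
 \nu\Cyl{\sigma}\leq t\,h(|\sigma|)/\mu(E^t_\mu).
\]
So $\nu$ is $h$-bounded.

\medskip
For part (2), we use a Borel form of Egorov's theorem. Let
\[
 D_\mu=\{Y\colon\mu\Cyl{Y\Rest{k}}=o(h(k))\}.
\]
For $t,j\in\omega$, let $l(\mu,t,j)$ be the least $l$ such that
\[
 \mu\bigl\{Y\in D_\mu\colon\mu\Cyl{Y\Rest{k}}>2^{-j}h(k)\text{ for some }k\geq l\bigr\}\leq2^{-t-j}.
\]
Such an $l$ exists because these sets decrease to the empty set, and it is a Borel function of $\mu$. Now put
\[
 E^t_\mu=\{Y\in D_\mu\colon\mu\Cyl{Y\Rest{k}}\leq2^{-j}h(k)\text{ for all }j\text{ and all }k\geq l(\mu,t,j)\}.
\]
Then $\mu(D_\mu\setminus E^t_\mu)\leq2^{1-t}$, so $D_\mu\setminus\bigcup_tE^t_\mu$ is $\mu$-null. Take $\cR'$ from Lemma~\ref{lem:condition} for these sets $E^t$, and remove this null set from each section $\cR'_\mu$. Apply Theorem~\ref{thm:neutral} to the resulting Borel notion with $\varepsilon=1$. By Lemma~\ref{lem:density}, the set $\bigcup_{i\geq1}N_{1/i}(m)$ has $\sigma$-finite $\cH^h$-measure.

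Let $X$ lie outside this set, and write $\mu=\mu_X$. Then $m\Cyl{X\Rest{k}}=o(h(k))$, so $X\in D_\mu$, and therefore $X\in E^t_\mu$ for some $t$. Hence $X$ is $\cR$-typical for $\nu=\mu(\,\cdot\mid E^t_\mu)$. As before,
\[
 \nu\Cyl{\sigma}\leq2^{-j}h(|\sigma|)/\mu(E^t_\mu)\qquad\text{whenever }|\sigma|\geq l(\mu,t,j).
\]
So $\nu$ is $h$-vanishing. \qed

\subsection{Frostman's lemma for arbitrary sets}

A set of positive Hausdorff measure need not carry an $h$-bounded measure. It does, however, always contain a point that is typical for one, and this characterizes such sets.

\begin{cor}
Let $E\subseteq\Cant$ be any set.
\begin{enumerate}[(1)]
\item $\cH^h(E)>0$ if and only if, for every Borel notion of randomness, some member of $E$ is typical for an $h$-bounded measure.
\item $E$ is not $\sigma$-finite for $\cH^h$ if and only if, for every Borel notion of randomness, some member of $E$ is typical for an $h$-vanishing measure.
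\end{enumerate}
\end{cor}

\begin{proof}
The forward implications follow from Theorem~\ref{thm:frostman}. Conversely, suppose that $E$ is null, or $\sigma$-finite, for $\cH^h$. It is contained in a Borel set $E^*$ with the same property. An $h$-bounded measure is at most a constant multiple of $\cH^h$, and an $h$-vanishing measure is at most $\delta\,\cH^h$ for every $\delta>0$. So $E^*$ is null for all measures of the relevant kind. Call $X$ typical for $\mu$ if $X\notin E^*$ or $\mu(E^*)>0$. For this Borel notion, no member of $E$ is typical for a measure of that kind.
\end{proof}

The method is not tied to Hausdorff measures. A \emph{decay condition} is a Borel set $\cW\subseteq[0,1]^\omega$ such that $u\in\cW$ and $v(k)=O(u(k))$ imply $v\in\cW$. A \emph{$\cW$-measure} is a measure whose profile along almost every real lies in $\cW$. Examples are the measures of packing dimension at least $s$, and the measures whose potential $\sum_k2^{sk}\mu\Cyl{Y\Rest{k}}$ is finite almost everywhere.

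\begin{prop}
Let $\cR$ be a Borel notion of randomness and $\cW$ a decay condition. There is a Borel set, null for every $\cW$-measure, outside which every real is typical for some $\cW$-measure.
\end{prop}

\begin{proof}
Let $E_\mu$ be the set of reals along which the profile of $\mu$ lies in $\cW$. Apply Lemma~\ref{lem:condition} to this single set, and then Theorem~\ref{thm:neutral}. If $X\in E_m$, then $X\in E_{\mu_X}$, so $X$ is typical for $\mu_X(\,\cdot\mid E_{\mu_X})$. This measure is concentrated on $E_{\mu_X}$ and is at most a constant multiple of $\mu_X$, so it is a $\cW$-measure. By Lemma~\ref{lem:dominate}, the Borel set $E_m$ has measure $1$ for every $\cW$-measure.
\end{proof}

%===========================================================
\section{The Metamathematics of Entropy}\label{sec:meta}

We now prove Theorem~\ref{thm:exact}. One direction comes from locating Forecaster's strategy in $\cL$. For the other, we show that a sufficiently random real can compute a member of $\cL$ only if that member is arithmetic in the measure. The measure must then account for any compression that this oracle provides.

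\subsection{The ideal \texorpdfstring{$\cL$}{L}}

The sequence of models $L_{\beta_N}$ is increasing, and each is countable. We use two known results about them. The first follows from Martin's inductive proof of Borel determinacy~\cite{martin85} and Mostowski absoluteness; see~\cite[Section~3.1]{RS}.

\begin{prop}[Martin]\label{prop:martin}
Let $N\geq1$. If the payoff set of a game on $\omega$ is $\Sigma^0_N$ in a real from $L_{\beta_N}$, then $L_{\beta_N}$ contains a winning strategy for one of the players.
\end{prop}

The second is the theorem on canonical copies of master codes in~\cite[Sections~4.7 and~4.8]{RS}.

\begin{prop}[Reimann and Slaman]\label{prop:master}
There is a function $G$ such that, for each $N$, every real in $L_{\beta_N}$ is computable from a member of $L_{\beta_N}\cap\NCR_{G(N)}$.
\end{prop}

Let $\mathbf{M}^B$ be the universal semimeasure on the binary tree that is lower semicomputable in $B$, so that $\KA^B=-\log\mathbf{M}^B$; see~\cite[Section~3.16]{DH}. Up to a constant factor, $\mathbf{M}^B$ dominates every measure computable in $B$. In turn, $\mathbf{M}^B$ is dominated by a measure computable in $B'$, namely the one given by
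\[
 m\Cyl{\sigma0}=\mathbf{M}^B(\sigma0),\qquad m\Cyl{\sigma1}=m\Cyl{\sigma}-\mathbf{M}^B(\sigma0).
\]
As $\cL$ is closed under the jump, condition (i) of Theorem~\ref{thm:exact} is equivalent to the following.
\begin{enumerate}
\item[(i$'$)] For every measure $m$ computable from a member of $\cL$, we have $m\Cyl{X\Rest{k}}=O(w(k))$.
\end{enumerate}

\subsection{The proof of Theorem~\ref{thm:exact}}

(i$'$) $\Rightarrow$ (ii): Fix $n$ and $B\in\cL$. Let $\cR$ be the notion from Lemma~\ref{lem:notion}, and consider $\mathcal{G}(\cR)$ with $\varepsilon=1$. A representation of $\mu_Z$ is uniformly computable from $Z$, so the payoff set is arithmetic in $B$. For large $N$, it is $\Sigma^0_N(B)$ and $B\in L_{\beta_N}$. By Proposition~\ref{prop:martin} and Lemma~\ref{lem:nature}, Forecaster has a winning strategy $S\in\cL$. The measure $m$ of Section~\ref{sub:proof} is computable from $S$. Thus $X$ is $n$-random for $\mu_X$ relative to $B$, and
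\[
 \mu_X\Cyl{X\Rest{k}}\leq2\,m\Cyl{X\Rest{k}}=O(w(k)).
\]

(ii) $\Rightarrow$ (i$'$): Let $B\in\cL$ compute $m$. Take $\mu$ as in (ii) for this $B$ and $n=1$. By Lemma~\ref{lem:dominate}, $m\Cyl{X\Rest{k}}=O(\mu\Cyl{X\Rest{k}})=O(w(k))$.

(ii) $\Rightarrow$ (iii): Take $B=\emptyset$. This implication holds for every $X$.

(iii) $\Rightarrow$ (i$'$): Assume that $X$ computes every member of $\cL$, and let $m$ be computable from a real in $L_{\beta_N}$. By Proposition~\ref{prop:master}, $m$ is computable from some $C\in\cL\cap\NCR_{G(N)}$. In particular $C\leT X$. Choose $n\geq3$ as in Lemma~\ref{lem:sink} for $r=G(N)$. By (iii), there are a measure $\mu$ and a representation $R$ of it such that $X$ is $(R,n)$-random and $\mu\Cyl{X\Rest{k}}=O(w(k))$. Lemma~\ref{lem:sink} gives $C\leT R''$, so $R^{(n-1)}$ computes $m$. By Lemma~\ref{lem:dominate}, $m\Cyl{X\Rest{k}}=O(\mu\Cyl{X\Rest{k}})=O(w(k))$. \qed

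\medskip
No smaller ideal gives a valid entropy bound.

\begin{cor}
Let $\mathcal{I}$ be a countable Turing ideal. Suppose that for all $X$ and $w$, condition \textup{(i)} with $\mathcal{I}$ in place of $\cL$ implies \textup{(iii)}. Then $\cL\subseteq\mathcal{I}$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:master}, it is enough to show that $\NCR_r\subseteq\mathcal{I}$ for each $r$. Suppose $C\in\NCR_r\setminus\mathcal{I}$, and list $\mathcal{I}$ as $B_0,B_1,\dots$. A real with bounded $\KA^B$-complexity is computable in $B$, so $\mathbf{M}^{B_i}(C\Rest{k})\to0$ for each $i$. Hence
\[
 w(k)=\sum_i2^{-i}\,\mathbf{M}^{B_i}(C\Rest{k})
\]
tends to $0$, and (i) holds for $C$, $w$ and $\mathcal{I}$. By (iii), for every $n$ the real $C$ is $n$-random for a measure of which it is not an atom. This contradicts Lemma~\ref{lem:sink}, applied to the identity functional.
\end{proof}

\subsection{Power sets and Hausdorff dimension}

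Theorem~\ref{thm:frostman}(2) implies that each $\NCR_n$ is countable, so by~\cite{RS} it cannot be proved in any single $\ZFC^-_N$. The same is true of part (1), even for one fixed dimension. For $h(k)=2^{-k/2}$ all $h$-bounded measures are continuous, so part (1) implies $\cH^{1/2}(\NCR_n)=0$ for every $n$.

\begin{thm}
For every $N$ and all sufficiently large $n$, the theory $\ZFC^-_N$ does not prove that $\NCR_n$ has Hausdorff dimension less than $1$.
\end{thm}

\begin{proof}
Let $n\geq4$ be at least as large as the number given by Lemma~\ref{lem:sink} for $r=G(N)$. We show that in $L_{\beta_N}$, $\cH^s(\NCR_n)>0$ for every rational $s\in(0,1)$.

For a real $C$, let $P_C=\{X\colon X(2^i)=C(i)\text{ for all }i\}$, and let $\lambda_C$ be the measure on $P_C$ for which the remaining bits are independent and fair. If $|\sigma|=k\geq1$, then $\lambda_C\Cyl{\sigma}\leq2k\,2^{-k}$. So there is a constant $b$, depending only on $s$, with $\lambda_C\Cyl{\sigma}\leq b\,2^{-s|\sigma|}$ for all $C$ and $\sigma$.

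Let $U\in L_{\beta_N}$ be any set of strings with $\sum_{\sigma\in U}2^{-s|\sigma|}<1/b$. By Proposition~\ref{prop:master}, choose $C\in L_{\beta_N}\cap\NCR_{G(N)}$ with $U\leT C$. Since $\lambda_C\Cyl{U}<1$, the $\Pi^0_1(C)$ class $P_C\setminus\Cyl{U}$ is not empty. Its leftmost member $X$ satisfies $C\leT X\leT C'$, so $X\in L_{\beta_N}$.

Suppose $X$ is $(R,n)$-random, where $R$ represents a continuous measure. Lemma~\ref{lem:sink} gives $C\leT R''$, and hence $X\leT R'''$. As the measure is continuous, suitable initial segments of $X$ form an $(R,4)$-test covering $X$. This is a contradiction, so $X\in\NCR_n$. Membership in $\NCR_n$ is a $\Pi^1_1$ property, so it also holds in $L_{\beta_N}$. Thus, in $L_{\beta_N}$, no such $U$ covers $\NCR_n$, and $\cH^s(\NCR_n)\geq1/b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{davis}
M.~Davis.
\newblock Infinite games of perfect information.
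\newblock In \emph{Advances in Game Theory}, pages 85--101. Princeton University Press, 1964.

\bibitem{day-miller}
A.~Day and J.~Miller.
\newblock Randomness for non-computable measures.
\newblock \emph{Trans. Amer. Math. Soc.}, 365:3575--3591, 2013.

\bibitem{DH}
R.~G. Downey and D.~R. Hirschfeldt.
\newblock \emph{Algorithmic Randomness and Complexity}.
\newblock Springer, 2010.

\bibitem{foster}
D.~P. Foster.
\newblock A proof of calibration via Blackwell's approachability theorem.
\newblock \emph{Games Econom. Behav.}, 29:73--78, 1999.

\bibitem{gacs}
P.~G\'acs.
\newblock Uniform test of algorithmic randomness over a general space.
\newblock \emph{Theoret. Comput. Sci.}, 341:91--137, 2005.

\bibitem{kakade-foster}
S.~M. Kakade and D.~P. Foster.
\newblock Deterministic calibration and Nash equilibrium.
\newblock \emph{J. Comput. System Sci.}, 74:115--130, 2008.

\bibitem{kechris}
A.~S. Kechris.
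\newblock \emph{Classical Descriptive Set Theory}.
\newblock Springer, 1995.

\bibitem{levin}
L.~A. Levin.
\newblock Uniform tests for randomness.
\newblock \emph{Dokl. Akad. Nauk SSSR}, 227:33--35, 1976.

\bibitem{li-reimann}
M.~Li and J.~Reimann.
\newblock Turing degrees and randomness for continuous measures.
\newblock arXiv:1910.11213.

\bibitem{martin68}
D.~A. Martin.
\newblock The axiom of determinateness and reduction principles in the analytical hierarchy.
\newblock \emph{Bull. Amer. Math. Soc.}, 74:687--689, 1968.

\bibitem{martin75}
D.~A. Martin.
\newblock Borel determinacy.
\newblock \emph{Ann. of Math. (2)}, 102:363--371, 1975.

\bibitem{martin85}
D.~A. Martin.
\newblock A purely inductive proof of Borel determinacy.
\newblock In \emph{Recursion Theory}, volume 42 of \emph{Proc. Sympos. Pure Math.}, pages 303--308. Amer. Math. Soc., 1985.

\bibitem{martin98}
D.~A. Martin.
\newblock The determinacy of Blackwell games.
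\newblock \emph{J. Symbolic Logic}, 63:1565--1581, 1998.

\bibitem{reimann}
J.~Reimann.
\newblock Effectively closed sets of measures and randomness.
\newblock \emph{Ann. Pure Appl. Logic}, 156:170--182, 2008.

\bibitem{RS}
J.~Reimann and T.~A. Slaman.
\newblock Effective randomness for continuous measures.
\newblock \emph{J. Amer. Math. Soc.}, 35:467--512, 2022. arXiv:1808.10102.

\bibitem{rogers-taylor}
C.~A. Rogers and S.~J. Taylor.
\newblock Functions continuous and singular with respect to a Hausdorff measure.
\newblock \emph{Mathematika}, 8:1--31, 1961.

\bibitem{sandroni}
A.~Sandroni.
\newblock The reproducible properties of correct forecasts.
\newblock \emph{Internat. J. Game Theory}, 32:151--159, 2003.

\bibitem{shmaya}
E.~Shmaya.
\newblock Many inspections are manipulable.
\newblock \emph{Theoretical Economics}, 3:367--382, 2008.

\bibitem{slaman}
T.~A. Slaman.
\newblock On capacitability for co-analytic sets.
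\newblock \emph{New Zealand J. Math.}, 52:865--869, 2021.

\bibitem{vts}
V.~Vovk, A.~Takemura, and G.~Shafer.
\newblock Defensive forecasting.
\newblock In \emph{Proceedings of the Tenth International Workshop on Artificial Intelligence and Statistics}, pages 365--372, 2005.

\end{thebibliography}

\end{document}
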